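# Deligne's conjecture for kernels and the trace formula of Braverman and Polishchuk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a variety over a finite field $\mathbb F_q$. Grothendieck's formula computes the trace of Frobenius on $R\mathrm{Hom}(A,B)$ from two functions on $X(\mathbb F_q)$. D. Kazhdan and G. Laumon proposed to obtain twisted forms of this space of functions by composing Frobenius with an integral transform. In 1998 A. Braverman and A. Polishchuk conjectured a trace formula for integral transforms on proper varieties. They also asked whether, as in Deligne's conjecture for correspondences, the formula holds on any variety after composition with a high power of Frobenius.

In the first part of this paper we answer this question affirmatively, in a stronger form which requires no hypothesis on the kernel. The conjecture without Frobenius turns out to be false. The second part concerns kernels which have an adjoint, for example all invertible ones. For these one power of Frobenius works for all sheaves, the twisted space of functions satisfies Poincaré duality, and its Euler characteristic is given by a Lefschetz formula. As an application we obtain a class of pure exponential sums involving arbitrary polynomials.

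## 1. Introduction

### 1.1. Preliminaries

Let $k$ be an algebraic closure of $\mathbb F_q$, let $\ell\nmid q$ be a prime, and put $\Lambda=\overline{\mathbb Q}_\ell$. A *variety* is a separated scheme of finite type over $k$. If it is defined over $\mathbb F_q$, then $\mathrm{Fr}$ is its geometric Frobenius.

We write $\mathcal D(X)$ for the category of bounded constructible complexes of $\Lambda$-sheaves, with its usual $\infty$-categorical enhancement, $\omega$ for the dualizing complex, and $D$ for Verdier duality. All functors are derived, and traces on complexes are alternating sums. For locally closed $S$, the extension by zero of $M|_S$ is denoted $M_S$. The diagonal is denoted $\Delta$.

On products we name the variables. Thus $A(x)$ and $K(y,x)$ are inverse images, and $\int_y$ is the direct image with compact supports under the projection forgetting $y$. We use the standard isomorphisms [SGA5, III]
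$$p_2^!B=\omega\boxtimes B,\qquad R\underline{\mathrm{Hom}}(p_1^*A,p_2^!B)=DA\boxtimes B. \tag{1.1}$$
They give $\Delta^!(\omega\boxtimes B)=B$ and $\Delta^!(DA\boxtimes B)=R\underline{\mathrm{Hom}}(A,B)$.

### 1.2. Deligne's conjecture

On a proper variety, the Lefschetz–Verdier formula expresses the trace of a cohomological correspondence as a sum of local terms. On an open variety there are further terms at infinity. Suppose that one projection of the correspondence is proper and the other is quasi-finite. P. Deligne conjectured that, after composition with a high power of Frobenius, the terms at infinity vanish and the others become traces on stalks.

R. Pink [Pi] proved this assuming resolution of singularities, and K. Fujiwara [Fu] proved it unconditionally. Y. Varshavsky [Va] gave another proof and a generalization.

### 1.3. The trace formula for kernels

A *kernel* is an object $K\in\mathcal D(X\times X)$. Put
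$$\Phi_K(A)=\int_yA(y)\otimes K(y,x),\qquad C(K)=R\Gamma_c(X,\Delta^*K).$$
If $X$ is defined over $\mathbb F_q$, put $K_n=(\mathrm{Fr}^n\times 1)^*K$. This is the kernel of $\Phi_K\circ\mathrm{Fr}^n_*$.

For $K=\Lambda_\Delta$, the complex $C(K_n)$ is the space of functions on $X(\mathbb F_{q^n})$. For a Radon kernel on the basic affine space, $C(K_1)$ is the shifted cohomology of a Deligne–Lusztig variety. So $C(K_n)$ is a natural model for the twisted function spaces of [KL].

Morphisms $\alpha:A\to\Phi_K(A)$ and $\beta:\Phi_K(B)\to B$ define an endomorphism
$$\phi(\alpha,\beta):f\mapsto\beta\circ\Phi_K(f)\circ\alpha$$
of $R\mathrm{Hom}(A,B)$. We recall how Braverman and Polishchuk [BP, §6] proposed to compute its trace.

By (1.1), $\beta$ is the same as a morphism $K\to DB\boxtimes B$. Restricting to the diagonal and evaluating gives $\Delta^*K\to\omega$, that is, a functional $t(\beta)$ on $H^0C(K)$.

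Next put $K^\vee=R\underline{\mathrm{Hom}}(K,p_1^!\Lambda)$, with evaluation $\mathrm{ev}:K^\vee\otimes K\to\Lambda\boxtimes\omega$. Forgetting supports in $\alpha$ gives
$$\alpha^{\rm loc}:A(x)\to A(y)\otimes K(y,x).$$
Contracting with $K^\vee$ gives $K^\vee\to A\boxtimes DA$, or equivalently $\alpha^\vee:\Phi_{K^\vee}(DA)\to DA$. Put $s(\alpha)=t(\alpha^\vee)$.

Finally, $\mathrm{ev}$ induces a pairing
$$C(K^\vee)\otimes C(K)\to\Lambda. \tag{1.2}$$
The kernel is called *admissible* if (1.2) is perfect on $H^0\otimes H^0$. In that case $\langle\ ,\ \rangle$ denotes the dual pairing. The conjecture of [BP] is that
$$\mathrm{Tr}\,\phi(\alpha,\beta)=\langle s(\alpha),t(\beta)\rangle \tag{1.3}$$
for proper $X$ and admissible $K$. It is proved there under extra assumptions, one of which the authors could not verify. They then ask whether (1.3) holds for arbitrary $X$ after composition with a high power of Frobenius.

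**Proposition 1.** *Formula (1.3) fails for an invertible admissible kernel on $\mathbb P^1$.*

So the twist is needed even in the proper case. With the twist, neither properness nor admissibility is necessary.

**Theorem 1.** *Let $X$ be any variety defined over $\mathbb F_q$, and let $K\in\mathcal D(X\times X)$ and $A\in\mathcal D(X)$. There is $n_0=n_0(K,A)$ such that for every $n\ge n_0$ there is a linear map*
$$\tau:\mathrm{Hom}(A,\Phi_{K_n}(A))\to H^0C(K_n)$$
*with the following properties.*

1. *For every $B\in\mathcal D(X)$ and every $\beta:\Phi_{K_n}(B)\to B$,*
$$\mathrm{Tr}\,\phi(\alpha,\beta)=t(\beta)\big(\tau(\alpha)\big).$$
2. *The germ of $\tau(\alpha)$ at any $x\in X(k)$ is the trace of $\alpha^{\rm loc}_{(x,x)}:A_x\to A_x\otimes(K_n)_{(x,x)}$.*
3. *If $K_n$ is admissible, then (1.3) holds for $K_n$ and all $\alpha,B,\beta$.*

Thus $\tau(\alpha)$ generalizes the trace function of a Weil sheaf. The existence of a compactly supported class with the germs in (2) is part of the assertion.

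### 1.4. Kernels with an adjoint

An *adjoint* of $K$ is a kernel $K^\dagger$ together with morphisms
$$\eta:\Lambda_\Delta(x_1,x_2)\to\int_yK^\dagger(y,x_1)\otimes K(y,x_2),$$
$$\varepsilon:\int_xK^\dagger(y_1,x)\otimes K(y_2,x)\to\Lambda_\Delta(y_1,y_2)$$
which satisfy the two triangle identities. In other words, the transpose of $K^\dagger$ is left adjoint to $K$ for convolution of kernels.

Every invertible kernel has an adjoint. So does every kernel on a proper variety which is universally locally acyclic for $p_1$ (see [LZ, §2], [HS, §3] and 5.1 below).

**Theorem 2.** *Let $X$ be any variety defined over $\mathbb F_q$, and suppose that $K$ has an adjoint. There are $n_0=n_0(K)$ and a graded endomorphism $u_K$ of $H^*_c(X,\Lambda)$ such that the following hold for all $n\ge n_0$.*

1. *The pairing (1.2) for $K_n$ is perfect in all degrees. In particular $K_n$ is admissible.*
2. *Formula (1.3) holds for $K_n$ and all $(A,\alpha)$ and $(B,\beta)$.*
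3. *One has $\chi(C(K_n))=\mathrm{Tr}\big(u_K\circ \mathrm{Fr}^{n*},H^*_c(X,\Lambda)\big)$.*

In particular, $\sum_n\chi(C(K_n))z^n$ is a rational function. Part (2) gives the finiteness needed for the construction of [KL], in which one divides a Grothendieck group by the kernel of the trace pairing.

**Corollary 1.** *For $K$ and $n$ as in Theorem 2, the pairing $\mathrm{Tr}\,\phi$ between formal linear combinations of pairs $(A,\alpha)$ and of pairs $(B,\beta)$ has finite rank, at most $\dim H^0C(K_n)$.*

Here is a concrete consequence. Let $\psi$ be a nontrivial additive character of $\mathbb F_q$, and let $\mathcal L_\psi$ be the Artin–Schreier sheaf.

**Corollary 2.** *Let $P_1,\dots,P_r$ be arbitrary polynomials on $\mathbb A^d$ over $\mathbb F_q$. On $(\mathbb A^d)^r$ put*
$$f_n=\sum_{i=1}^rP_i(x_i)+\sum_{i=1}^{r-1}x_i\cdot x_{i+1}+\mathrm{Fr}^n(x_r)\cdot x_1.$$
*For $n\gg0$, the group $H^i_c(\mathbb A^{rd},\mathcal L_\psi(f_n))$ vanishes unless $i=rd$. For $i=rd$ it has dimension $q^{nd}$ and is pure of weight $rd$.*

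**Warning.** We do not make $n_0$ explicit, so we make no claim about the case $n=1$ used in [BP, §7]. For a kernel without an adjoint, we do not know whether $n_0$ can be chosen independently of $A$.

### 1.5. The method and earlier work

The idea that a high power of Frobenius pushes points deep into a tubular neighbourhood comes from [Pi], [Fu] and [Va]. There it is applied to closed subvarieties of $X$ which are invariant under the correspondence. A functor such as the Fourier transform preserves no stratification. We apply the idea instead to two diagonals in $X^4$.

The tubular neighbourhood theorem we need is a scheme-theoretic relative of results of R. Huber [Hu] and K. Ito [It]. We prove it directly from Gabber's alteration theorem.

For sufficiently dualizable categories, formulas like (1.3) are formal; see [Po] and [BN]. Proposition 1 shows that this formal argument does not apply to $\ell$-adic kernels. The interpretation of $C(K)$ as a categorical trace is developed, in Verdier dual form, in [GRV]. Local terms of categorical traces for correspondences, and for Frobenius itself, are studied in [GV]. To our knowledge, Theorems 1 and 2 are new for general kernels.

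### 1.6. Contents

Section 2 proves the tubular neighbourhood theorem, and Section 3 uses it to construct trace functions. Sections 4 and 5 contain the proofs of Theorems 1 and 2. Section 6 treats three examples, among them Proposition 1 and Corollary 2.

## 2. Tubular neighbourhoods

In this section we also allow integral and finite coefficients.

### 2.1. Sectors

Let $Y$ be a variety, $Z\subset Y$ a closed subset, and $U=Y\setminus Z$. An *arc* is a $k$-morphism $\operatorname{Spec}k[[t]]\to Y$ which sends the closed point to $Z$ and the generic point to $U$. A *model* is a proper morphism $\pi:\widetilde Y\to Y$ which is an isomorphism over $U$. An arc lifts uniquely to any model, and the image of its closed point is called its *centre*.

**Definition 1.** A *sector* $T$ along $Z$ consists of a closed subset $Z_T\subset Z$ and a set of arcs of the following kind: for some model and some closed $E\subset\pi^{-1}(Z_T)$, it is the set of all arcs with centre in $E$.

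Let $j:U\to\widetilde Y$ be the inclusion. For $M\in\mathcal D(Y)$, define two complexes on $Z_T$:
$$N_T(M)=\pi_*\big((j_*(M|_U))|_E\big),\qquad \Theta_T(M)=\mathrm{fib}\big(M|_{Z_T}\to N_T(M)\big).$$

These do not depend on the model. Indeed, we may replace $\widetilde Y$ by the closure of $U$. Then every closed point over $Z$ is the centre of an arc, so $T$ determines $E$. Any two models are dominated by a third, and proper base change applies.

We shall use the following formal properties.

**(S1)** For the *full sector*, which consists of $Z_T=Z$ and all arcs, one has $\Theta_T=i^!$, where $i:Z\to Y$.

**(S2)** Let $f:Y'\to Y$ be a morphism and $T'$ a sector along $f^{-1}(Z)$. We say that $f$ *maps $T'$ into $T$* if it maps $Z_{T'}$ into $Z_T$ and arcs of $T'$ to arcs of $T$. In that case there is a pull-back morphism
$$f^*\Theta_T(M)\to\Theta_{T'}(f^*M).$$
To construct it, choose a model of $Y'$ which maps to $\widetilde Y$ and in which $f^{-1}(U)$ is dense, and use the base change morphisms. Pull-back is natural in $M$ and transitive in $f$. For full sectors it is the usual base change morphism for $i^!$.

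**(S3)** Let $f^{-1}T$ consist of $f^{-1}(Z_T)$ and all arcs which $f$ sends to arcs of $T$. For $T'=f^{-1}T$, pull-back is an isomorphism if $f$ is étale or a finite universal homeomorphism. If $f$ is proper, then $\Theta_Tf_*=f_*\Theta_{f^{-1}T}$, by proper base change.

**(S4)** The lax monoidal structure of direct images gives a natural multiplication
$$P|_{Z_T}\otimes\Theta_T(M)\to\Theta_T(P\otimes M).$$
It commutes with pull-back. For the full sector it is the usual morphism $i^*P\otimes i^!M\to i^!(P\otimes M)$.

### 2.2. Statement of the result

Let $I,J$ be coherent ideals on $Y$, and put $Z=V(I)$ and $Z'=V(J)$. For a positive rational number $c$, let $T_c$ be the sector along $Z$ with $Z_{T_c}=Z\cap Z'$ whose arcs are those satisfying
$$\operatorname{ord}J>c\cdot\operatorname{ord}I.$$
This is a sector. If $c=r/s$, take the blow-up of $I^r+J^s$. Then $E$ is the set of points over $Z\cap Z'$ at which $J^s$ does not generate this invertible ideal.

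The inverse image of $T_c$ on $Z'$ is the full sector. Hence pull-back gives
$$\rho:\Theta_{T_c}(M)\to i^!(M|_{Z'}),\qquad i:Z\cap Z'\to Z'.$$

**Theorem 3.**

1. *For every $M$ there is $c_0$ such that $\rho$ is an isomorphism for all $c\ge c_0$. Given $Y,I,J$, one can choose $c_0$ depending only on the cohomology sheaves of the reduction of an integral model of $M$ modulo the maximal ideal of the coefficients.*
2. *Suppose that $Y=Y_1\times Y_2$, that $I$ comes from $Y_1$ and $J$ from $Y_2$, and that $M=M_1\boxtimes M_2$. Then $\rho$ is an isomorphism for every $c>0$.*

### 2.3. A dévissage

We use Gabber's theorem [IT, Theorem 2.1] in the following form. An integral variety with a nowhere dense closed subset has a smooth alteration of degree prime to $\ell$ on which the preimage of that subset is a strict normal crossings divisor.

Call a proper morphism $f:Y'\to Y$ *good* if $Y'$ is smooth and connected and carries a strict normal crossings divisor with the following property: each of $I\mathcal O_{Y'}$ and $J\mathcal O_{Y'}$ is either zero or the ideal of an effective divisor supported on it.

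**Lemma 1.** *Let $\kappa$ be a finite field of characteristic $\ell$. The complexes $f_*\kappa$, with $f$ good, generate $\mathcal D(Y,\kappa)$ under shifts, cones and direct summands.*

*Proof.* We use induction on the dimension of the support. It suffices to treat the extension by zero of a lisse sheaf $\mathcal G$ on a smooth connected locally closed $W\subset Y$, and we may shrink $W$.

Let $W_1\to W$ be the étale cover attached to a Sylow $\ell$-subgroup of the monodromy group. Its degree is prime to $\ell$, and on $W_1$ the sheaf $\mathcal G$ is an iterated extension of constant sheaves.

Normalize the closure of $W$ in $W_1$, blow up those of $I,J$ which are nonzero there, and apply Gabber's theorem. This gives a good morphism $f$. After shrinking $W$, the map $g:f^{-1}(W)\to W$ is the composite of a finite universal homeomorphism and an étale cover of degree prime to $\ell$.

So $\mathcal G$ is a direct summand of $g_*g^*\mathcal G$, which is an iterated extension of copies of $g_*\kappa$. The extension by zero of $g_*\kappa$ differs from $f_*\kappa$ by a complex whose support has smaller dimension. $\square$

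### 2.4. Proof of Theorem 3

Put $M^\circ=M_{Y\setminus Z'}$. By (S3), the fibre of $\rho$ is $\Theta_{T_c}(M^\circ)=N_{T_c}(M^\circ)[-1]$. We must show that it vanishes.

By Nakayama's lemma we may assume that the coefficients are a finite field $\kappa$. By Lemma 1 and (S3), we may then assume that $M=\kappa$ and that the identity of $Y$ is good. In case (1), only finitely many good morphisms are needed for a given $M$. In case (2), we apply the lemma to each factor separately.

If $I=0$ then $U$ is empty, and if $J=0$ then $M^\circ=0$. Otherwise we compute the stalk at a closed point in étale coordinates. So we may assume that
$$Y=\mathbb A^m,\qquad I=(x^a),\qquad J=(x^b),$$
and that the point is the origin. In case (1), take $c_0$ at least as large as all multiplicities of the divisor of $J$.

Write $c=r/s$ and replace $I,J$ by $I^r,J^s$, so that $c$ becomes $1$. Let $S=\{i:a_i>0\}$. In both cases we now have
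$$a_i\ge b_i\quad\text{for all } i\in S.$$
In case (1) this follows from $c\ge c_0$. In case (2) it holds because $b_i=0$ for $i\in S$.

Write $b=b'+b''$, with $b'$ supported on $S$ and $b''$ supported outside $S$. If $b''=0$, then $I\subset J$, so the sector contains no arcs and $N_{T_1}=0$.

Suppose that $b''\ne0$. Take the model
$$\{v\,x^{b''}=u\,x^{a-b'}\}\subset\mathbb A^m\times\mathbb P^1.$$
On $U$ we have $u/v=x^b/x^a$, so $E$ is the part of $\{u=0\}$ lying over $Z\cap Z'$. It has exactly one point over the origin, namely the origin of the affine chart
$$W=\{x^{b''}=w\,x^{a-b'}\}\subset\mathbb A^{m+1}.$$
The required stalk is the stalk at this point of $\mathcal G=j_*(M^\circ|_U)$, where $j:U\to W$.

Since $b''$ is nonzero and supported outside $S$, we can give positive weights to all coordinates so that the equation of $W$ is homogeneous. Then $\mathcal G$ is $\mathbb G_m$-equivariant, and the usual contraction argument gives $\mathcal G_0=R\Gamma(W,\mathcal G)$.

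Let us recall that argument. Put $\mathcal G'=\mathcal G_{W\setminus0}$, and let $h:\mathbb A^1\times W\to W$ extend the action. The complex $h^*\mathcal G'$ vanishes over $0\in\mathbb A^1$. So equivariance gives a morphism $h^*\mathcal G'\to p_2^*\mathcal G'$ which is the identity over $1$ and zero over $0$. The induced endomorphism of $R\Gamma(W,\mathcal G')$ is therefore both the identity and zero.

Thus the stalk is $R\Gamma(U,M^\circ)$. Choose $i$ with $b''_i>0$. In the variable $x_i$, the pair $(U,M^\circ)$ has the direct factor $(\mathbb A^1,\kappa_{\mathbb A^1\setminus0})$, whose cohomology is zero. The Künneth formula [SGA4½, Finitude] finishes the proof. $\square$

## 3. Trace functions

In this section $X$ is any variety. All constructions commute with restriction to open subsets of $X$.

### 3.1. Regular kernels

Let $Y=X^4$, with coordinates $(x',y',y,x)$. Let $I$ be the ideal of $\{x=x'\}$, let $J$ be the ideal of $\{y=y'\}$, and put $T=T_{1/2}$. We identify $Z_T$ with $X\times X$, with coordinates $(y,x)$.

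For $A_1,A_2\in\mathcal D(X)$ and a kernel $L$, put
$$\mathcal M(A_1,A_2,L)=DA_1(x')\otimes A_2(y')\otimes L(y,x),$$
$$\mathcal H(A_1,A_2,L)=R\underline{\mathrm{Hom}}\big(A_1(x),\,A_2(y)\otimes L(y,x)\big).$$
By (1.1), $i^!(\mathcal M|_{Z'})=\mathcal H$. So we have a morphism $\rho:\Theta_T(\mathcal M)\to\mathcal H$.

**Definition 2.** The triple $(A_1,A_2,L)$ is *regular* if $\rho$ is an isomorphism. When $A_1=A_2=A$, we write $\mathcal M(A,L)$ and $\mathcal H(A,L)$, and say that $L$ is *$A$-regular*.

**Proposition 2.**

1. *If $L=P\boxtimes Q$, then every triple $(A_1,A_2,L)$ is regular.*
2. *If $X$ is defined over $\mathbb F_q$, then for any $A_1,A_2,K$ the triple $(A_1,A_2,K_n)$ is regular for $n\gg0$.*

*Proof.* Part (1) is a case of Theorem 3(2).

For (2), consider the finite universal homeomorphism $g=1\times\mathrm{Fr}^n\times\mathrm{Fr}^n\times1$ of $Y$. We have
$$\mathcal M(A_1,A_2,K_n)=g^*\mathcal M(A_1,\mathrm{Fr}^n_*A_2,K).$$
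Near $Z'$, the ideal $J$ is generated by differences $h(y)-h(y')$ with $h$ defined over $\mathbb F_q$. Pull-back by $g$ raises these to the power $q^n$ and preserves $I$. Hence $T=g^{-1}T_{q^n/2}$.

By (S3), it suffices to find one $c_0$ in Theorem 3(1) for all the complexes $\mathcal M(A_1,\mathrm{Fr}^n_*A_2,K)$. A constructible sheaf with finite coefficients descends to a finite subfield of $k$, so it has finitely many Frobenius translates up to isomorphism. The reductions of our complexes therefore have only finitely many possible cohomology sheaves. $\square$

### 3.2. The local trace map

Consider
$$e:X\times X\to Y,\qquad e(x',x)=(x',x',x,x).$$
Both $I$ and $J$ pull back to the ideal of the diagonal. Since $1>1/2$, the map $e$ sends the full sector along the diagonal into $T$. Pull-back and evaluation give
$$\Delta^*\Theta_T(\mathcal M(A,L))\to\Delta^!\big((DA\otimes A)\boxtimes\Delta^*L\big)\to\Delta^!(\omega\boxtimes\Delta^*L)=\Delta^*L. \tag{3.1}$$
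If $L$ is $A$-regular, we compose with $\rho^{-1}$ and obtain the *local trace map*
$$\sigma:\Delta^*\mathcal H(A,L)\to\Delta^*L.$$

**Lemma 2.** *Let $L,L'$ be $A$-regular, let $P$ be any kernel, and let $m:P\otimes L\to L'$ be a morphism. Then the following square commutes:*
$$\begin{array}{ccc}
\Delta^*P\otimes\Delta^*\mathcal H(A,L)&\longrightarrow&\Delta^*\mathcal H(A,L')\\
\downarrow{\scriptstyle 1\otimes\sigma}&&\downarrow{\scriptstyle\sigma}\\
\Delta^*P\otimes\Delta^*L&\longrightarrow&\Delta^*L'.
\end{array}$$
*In particular, $\sigma$ is natural in $L$.*

*Proof.* By (S4), $m$ gives $P\otimes\Theta_T(\mathcal M(A,L))\to\Theta_T(\mathcal M(A,L'))$. This morphism commutes with $\rho$ and with the first arrow of (3.1), since both are pull-backs. It commutes with the rest of (3.1) because $e^*P$ involves only $x$, while the evaluation involves only $x'$. $\square$

### 3.3. External products

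**Lemma 3.** *If $L=P\boxtimes Q$, then $\mathcal H(A,L)=(A\otimes P)\boxtimes R\underline{\mathrm{Hom}}(A,Q)$, and $\sigma$ is the evaluation*
$$A\otimes P\otimes R\underline{\mathrm{Hom}}(A,Q)\to P\otimes Q.$$

*Proof.* We have $\mathcal M=M_2(y',y)\otimes M_1(x',x)$, where $M_1=DA\boxtimes Q$ and $M_2=A\boxtimes P$. The projection $r$ to the variables $(x',x)$ maps $T$ into the full sector along the diagonal. Pull-back by $r$, followed by multiplication, gives
$$\mu:\Delta^*M_2\boxtimes\Delta^!M_1\to\Theta_T(\mathcal M).$$
By transitivity of pull-back, $\rho\mu$ is the Künneth isomorphism. So under this identification $\mu=\rho^{-1}$.

Since $re=\mathrm{id}$, the pull-back of $\mu$ by $e$ is the multiplication $\Delta^*M_2\otimes\Delta^!M_1\to\Delta^!(M_2\otimes M_1)$. Its composite with $A\otimes DA\to\omega$ is the evaluation map, by the construction of the isomorphism $\Delta^!(DA\boxtimes Q)=R\underline{\mathrm{Hom}}(A,Q)$. $\square$

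## 4. Proof of Theorem 1

### 4.1. Definition of $\tau$

Choose a compactification $j:X\to\overline X$ over $\mathbb F_q$, and extend $K,A,B$ by zero. This operation is fully faithful and commutes with forming $\Phi_K$ and $K_n$. It does not change $C(K_n)$, $\phi(\alpha,\beta)$ or $t(\beta)$. So for parts (1) and (2) we may assume that $X$ is proper.

Put $L=K_n$, with $n$ so large that $L$ is $A$-regular. Since $X$ is proper, $\alpha\mapsto\alpha^{\rm loc}$ identifies $\mathrm{Hom}(A,\Phi_L(A))$ with $H^0(X\times X,\mathcal H(A,L))$. Define
$$\tau(\alpha)=\sigma(\Delta^*\alpha^{\rm loc})\in H^0C(L).$$
This definition, and the argument in 4.2, apply to every $A$-regular kernel on a proper variety.

### 4.2. Proof of Theorem 1(1)

Put $L_0=DB\boxtimes B$. It is $A$-regular by Proposition 2(1), whatever $B$ may be. Let $b:L\to L_0$ correspond to $\beta$, and let $\beta_0:\Phi_{L_0}(B)\to B$ correspond to the identity of $L_0$. Put $\alpha_0=\Phi_b(A)\circ\alpha$. Then
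$$\phi(\alpha,\beta)=\phi(\alpha_0,\beta_0),\qquad t(\beta)=t(\beta_0)\circ C(b),\qquad \tau(\alpha_0)=C(b)\,\tau(\alpha).$$
The first two equalities follow from the definitions, and the third from Lemma 2. So we may assume that $L=L_0$ and $\beta=\beta_0$.

Put $H=R\mathrm{Hom}(A,B)$ and $H'=R\Gamma(X,A\otimes DB)$. By Verdier duality, the evaluation
$$A\otimes DB\otimes R\underline{\mathrm{Hom}}(A,B)\to DB\otimes B\to\omega$$
induces a perfect pairing $H'\otimes H\to\Lambda$.

We have $\Phi_{L_0}(A)=H'\otimes B$, so $\alpha$ is an element of $H^0(H'\otimes H)$. The corresponding endomorphism of $H$ is $\phi(\alpha,\beta_0)$. Its trace is the image of $\alpha$ under the pairing. By Lemma 3, this image is $t(\beta_0)(\tau(\alpha))$. $\square$

### 4.3. Proof of Theorem 1(2)

Choose a finite stratification of $X$, defined over $\mathbb F_q$, such that the cohomology sheaves of $A$ are lisse on each stratum. Let $S$ be a stratum, with closure $\overline S$. Put
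$$\overline A=A_{\overline S},\qquad \overline L=L_{\overline S\times\overline S}=(K_{\overline S\times\overline S})_n.$$
The restriction $A\to\overline A$ gives morphisms
$$\mathcal M(A,A,\overline L)\leftarrow\mathcal M(\overline A,A,\overline L)\to\mathcal M(\overline A,\overline A,\overline L).$$
Increase $n_0$ so that these three triples are regular for every $S$.

Both arrows induce isomorphisms on $\mathcal H$, because $\overline L$ is supported on $\overline S\times\overline S$. The two resulting pairings $D\overline A\otimes A\to\omega$ coincide. Hence the local trace maps for $(A,\overline L)$ and $(\overline A,\overline L)$ agree. By naturality for $L\to\overline L$, we may compute $\tau(\alpha)|_S$ using $(\overline A,\overline L)$.

Now remove $\overline S\setminus S$ from $X$. Since $A|_S$ is dualizable, the multiplication
$$\overline L\otimes\mathcal H(\overline A,\Lambda_S\boxtimes\Lambda_S)\to\mathcal H(\overline A,\overline L)$$
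is an isomorphism. By Lemmas 2 and 3, $\sigma$ is therefore the contraction of $A|_S$ with its dual. So $\tau(\alpha)|_S$ is the ordinary trace of $A|_S\to A|_S\otimes(\Delta^*L)|_S$. Taking stalks gives (2). $\square$

### 4.4. Proof of Theorem 1(3)

We return to the original variety $X$. The image of $\tau(\alpha)$ in $H^0(X,\Delta^*L)$ is $\sigma(\Delta^*\alpha^{\rm loc})$.

Apply Lemma 2 to $\mathrm{ev}:L^\vee\otimes L\to\Lambda\boxtimes\omega$. By Lemma 3, $\mathcal H(A,\Lambda\boxtimes\omega)=A\boxtimes DA$, and its local trace map is the evaluation. On $\alpha^{\rm loc}$, the upper path of the square therefore gives the morphism $\Delta^*L^\vee\to\omega$ which defines $s(\alpha)$. The lower path gives multiplication by $\sigma(\Delta^*\alpha^{\rm loc})$.

Thus $s(\alpha)$ is the functional obtained by pairing with $\tau(\alpha)$ in (1.2). If $L$ is admissible, it follows that $\langle s(\alpha),t(\beta)\rangle=t(\beta)(\tau(\alpha))$, and we conclude by part (1). $\square$

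## 5. Proof of Theorem 2

We shall apply Theorem 1 on $X\times X$ to the single sheaf $\delta=\Lambda_\Delta$.

### 5.1. The triangle identities

By adjunction, $\varepsilon$ is the same as a morphism $\mathrm{ev}:K^\dagger\otimes K\to\Lambda\boxtimes\omega$. Forgetting supports in $\eta$ gives a section $\eta^{\rm loc}$ of
$$\iota^!\big(K^\dagger(y,x_1)\otimes K(y,x_2)\big),$$
where $\iota$ is the inclusion of $\{x_1=x_2\}$ in $X^3$.

The morphism $\varepsilon$ first restricts to $y_1=y_2$ and then integrates $\mathrm{ev}$. So the first triangle identity says that the composite
$$K\xrightarrow{\ \eta^{\rm loc}\ }\iota^!\big(K(y,x_1)\otimes K^\dagger(y,x_1)\otimes K(y,x_2)\big)\xrightarrow{\ \mathrm{ev}\ }\iota^!\big(\omega(x_1)\otimes K(y,x_2)\big)=K \tag{5.1}$$
is the identity. The second is the same statement with $K$ and $K^\dagger$ exchanged.

These are the identities for a duality over the base $y$ in the sense of [LZ, §2]. As for any dualizable object, the dual is the internal Hom into the unit. So $\mathrm{ev}$ identifies $K^\dagger$ with $K^\vee$.

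Put $L=K_n$ and $L^\dagger=(K^\dagger)_n$. Since $\mathrm{Fr}^n$ is a universal homeomorphism, $\eta$ and $\varepsilon$ induce morphisms $\eta_n$ and $\varepsilon_n$ which make $L^\dagger=L^\vee$ an adjoint of $L$. Consider the following kernels on the variety $X\times X$:
$$\mathbf L=L^\dagger(y_1,x_1)\otimes L(y_2,x_2),$$
$$\mathbf Q=\omega(x_1)\otimes L(y_2,x_2),\qquad \mathbf Q^\dagger=L^\dagger(y_1,x_1)\otimes\omega(x_2).$$
Each is the $n$-th twist of a fixed kernel.

Choose $n_0$ so that, for $n\ge n_0$, all three are $\delta$-regular and Theorem 1 applies to $\mathbf L$ and $\delta$, with the compactification $\overline X\times\overline X$. The unit is a morphism $\eta_n:\delta\to\Phi_{\mathbf L}(\delta)$. So we obtain a class
$$\xi=\tau(\eta_n)\in H^0\big(C(L^\dagger)\otimes C(L)\big).$$

### 5.2. Proof of Theorem 2(1)

We show that $\xi$ is a coevaluation for the pairing (1.2). By symmetry it suffices to prove that
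$$C(L)\xrightarrow{1\otimes\xi}C(L)\otimes C(L^\dagger)\otimes C(L)\xrightarrow{\mathrm{ev}\otimes1}C(L) \tag{5.2}$$
is the identity.

Let $G$ and $G^\dagger$ be the extensions by zero to $\overline X$ of $\Delta^*L$ and $\Delta^*L^\dagger$. The complex $\mathcal H(\delta,\mathbf L)$, formed on the compactification, is supported on $\{y_1=y_2,\ x_1=x_2\}$. Hence $\sigma$ lifts $\xi$ to a section of $\Delta^!(G^\dagger\boxtimes G)$.

Contracting this section with $G\otimes G^\dagger\to\omega$ gives
$$z:G\to\Delta^!(\omega\boxtimes G)=G,$$
and (5.2) is $R\Gamma(z)$. Since $G$ is an extension by zero, it is enough to check that $z=\mathrm{id}$ over $X$. From now on we work over $X$.

Apply Lemma 2 to the morphism $L(y_1,x_1)\otimes\mathbf L\to\mathbf Q$ given by $\mathrm{ev}$. On its support,
$$\mathcal H(\delta,\mathbf Q)=\iota^!\big(\omega(x_1)\otimes L(y,x_2)\big)=L.$$
Multiplication by $\eta_n^{\rm loc}$ gives a morphism $L\to\mathcal H(\delta,\mathbf Q)=L$. This is (5.1) for $L$, so it is the identity. By Lemma 2, $z$ is therefore adjoint to the local trace map for $\mathbf Q$,
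$$\sigma:\Delta_*G\to\omega\boxtimes G.$$

It remains to compute this map. The complex $\mathcal M(\delta,\mathbf Q)$ is supported on the subvariety
$$X^6=\{x_1'=x_2'=x',\ y_1'=y_2'=y'\}.$$
There it equals $\omega(x')\otimes\omega(x_1)\otimes L(y_2,x_2)$. By (S3), we may compute $\Theta_T$ on $X^6$.

Let $r:X^6\to X^4$ forget $y'$ and $y_1$. Our complex is $r^*(\omega\boxtimes\omega\boxtimes L)$. The map $r$ sends $T$ into the full sector along $\{x'=x_1=x_2\}$, and it identifies $Z'=\{y'=y_1=y_2\}$ with $X^4$. So pull-back by $r$ is a right inverse of $\rho$. By regularity it is $\rho^{-1}$.

The first arrow of (3.1), composed with $\rho^{-1}$, is thus the base change morphism for
$$re=1\times1\times\Delta:X^3\to X^4.$$
The isomorphism $p_2^!B=\omega\boxtimes B$ commutes with base change in the second factor. So this base change morphism is the identity of $G$.

The second arrow of (3.1) is induced by $\Delta_*\omega\to\omega_{X\times X}$. Under (1.1) it is the counit $\Delta_*\Delta^!(\omega\boxtimes G)\to\omega\boxtimes G$. Hence $z=\mathrm{id}$. $\square$

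### 5.3. Proof of Theorem 2(2)

Let $\alpha:A\to\Phi_L(A)$ and $\beta:\Phi_L(B)\to B$ be arbitrary. Apply Theorem 1(1) on $X\times X$ to
$$(\delta,\eta_n)\quad\text{and}\quad(DA\boxtimes B,\ \alpha^\vee\boxtimes\beta).$$
This is allowed because $n_0$ does not depend on the second pair.

We have $R\mathrm{Hom}(\delta,DA\boxtimes B)=R\mathrm{Hom}(A,B)$. Let $\Phi'$ be the left adjoint of $\Phi_L$, whose kernel is the transpose of $L^\dagger$. The morphism $L^\dagger\to A\boxtimes DA$ which defines $\alpha^\vee$ may also be read as a morphism $\alpha^\flat:\Phi'(A)\to A$. By the description of $\varepsilon$ in 5.1, $\alpha^\flat$ corresponds to $\alpha$ under the adjunction.

The endomorphism $\phi(\eta_n,\alpha^\vee\boxtimes\beta)$ sends $f$ to the composite
$$A\xrightarrow{\eta_n}\Phi_L\Phi'(A)\xrightarrow{\Phi_L(\alpha^\flat)}\Phi_L(A)\xrightarrow{\Phi_L(f)}\Phi_L(B)\xrightarrow{\beta}B.$$
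The first two arrows compose to $\alpha$, so this endomorphism is $\phi(\alpha,\beta)$. Therefore
$$\mathrm{Tr}\,\phi(\alpha,\beta)=\big(s(\alpha)\otimes t(\beta)\big)(\xi)=\langle s(\alpha),t(\beta)\rangle,$$
where the last equality holds because $\xi$ is the coevaluation. $\square$

### 5.4. Proof of Theorem 2(3)

The morphism $\mathrm{ev}$ gives by adjunction a morphism $\mathbf L\to\delta\boxtimes D\delta$. So we may regard the counit as a morphism $\varepsilon_n:\Phi_{\mathbf L}(D\delta)\to D\delta$. The functional $t(\varepsilon_n)$ is the pairing (1.2). By Theorem 1(1) and 5.2,
$$\mathrm{Tr}\,\phi(\eta_n,\varepsilon_n)=t(\varepsilon_n)(\xi)=\chi(C(L)).$$

This endomorphism acts on $R\mathrm{Hom}(\delta,D\delta)=R\Gamma(X,\omega)=R\Gamma_c(X,\Lambda)^*$. The morphisms $\eta_n$ and $\varepsilon_n$ are obtained from $\eta$ and $\varepsilon$ by composing with $\delta\to\mathrm{Fr}^n_*\delta$ and with its Verdier dual. Hence
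$$\phi(\eta_n,\varepsilon_n)=\phi(\eta,\varepsilon)\circ\mathrm{Fr}^n_*,$$
where $\mathrm{Fr}^n_*$ is the transpose of $\mathrm{Fr}^{n*}$. Take $u_K$ to be the transpose of $\phi(\eta,\varepsilon)$. $\square$

**Remark.** The unit and counit of a convolution are the composites of those of its factors. Hence $\phi(\eta,\varepsilon)$ is multiplicative under convolution of kernels.

## 6. Examples

### 6.1. Proof of Proposition 1

We use the translation $g(x)=x+1$, the classical example of a contribution at infinity. Let $X=\mathbb P^1$, and let $K$ be the constant sheaf on the graph of $g$. Then $\Phi_K=g_*$ and $K^\vee=K$.

The graph meets the diagonal only at $\infty$, so $C(K)=C(K^\vee)=\Lambda$. The morphism $\mathrm{ev}$ is the cycle class of the graph. Thus (1.2) is multiplication by the intersection number $2$, and $K$ is admissible.

Let $A$ and $B$ each run over the constant sheaf and the skyscraper at $\infty$, with their tautological $\alpha$ and $\beta$. The automorphism $g$ acts trivially on $H^*(\mathbb P^1)$ and on $H^2_{\{\infty\}}(\mathbb P^1)$. So the left side of (1.3) is the matrix
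$$\begin{pmatrix}2&1\\1&1\end{pmatrix},$$
which has rank two. The right side factors through a one-dimensional space, so it has rank at most one. $\square$

### 6.2. Kernels versus correspondences

Let $c=(c_1,c_2):W\to X\times X$ be a correspondence with $c_2$ proper. Take $K=c_!\Lambda$ and $A=\Lambda$, and let $\alpha:\Lambda\to c_{2*}\Lambda$ be the adjunction morphism. Then
$$C(K_n)=R\Gamma_c(W_n,\Lambda),\qquad W_n=\{w\in W:\ c_1(w)=\mathrm{Fr}^nc_2(w)\}.$$

For $n\gg0$, Theorem 1(2) shows that $\tau(\alpha)\in H^0_c(W_n,\Lambda)$ is the function $1$. So $W_n$ is proper. Theorem 1(1) then says that, for every $(B,\beta)$, the trace on $R\Gamma(X,B)=R\Gamma_c(X,DB)^*$ is the sum of Verdier's local terms over the components of $W_n$.

This is the vanishing of the terms at infinity proved in [Fu] and [Va]. It is the special case of Theorem 1 in which $A$ is constant and $K$ comes from a correspondence.

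### 6.3. Proof of Corollary 2

Let $X=\mathbb A^d$. Let $\mathcal F$ be the Fourier transform, with kernel $\mathcal L_\psi(y\cdot x)[d]$, and let $m_P$ be tensor product with $\mathcal L_\psi(P)$. Both kernels are invertible. Let $K$ be the kernel of
$$m_{P_r}\circ\mathcal F\circ\dots\circ m_{P_1}\circ\mathcal F.$$
Its transposed inverse $K^\dagger$ is obtained by replacing $\psi$ with $\psi^{-1}$ and twisting by $(rd)$. By base change,
$$C(K_n)=R\Gamma_c(\mathbb A^{rd},\mathcal L_\psi(f_n))[rd],$$
$$C(K^\dagger_n)=R\Gamma_c(\mathbb A^{rd},\mathcal L_\psi(-f_n))[rd](rd).$$

By Artin's vanishing theorem, both complexes lie in degrees $\ge0$. For $n\gg0$ they are dual by Theorem 2(1), so both lie in degree $0$.

The pairing is defined over $\mathbb F_q$. By Deligne's theorem [De, 3.3.1], the two groups have weights $\le rd$ and $\le-rd$ respectively. Hence they are pure.

It remains to find the dimension. The space $H^*_c(\mathbb A^d,\Lambda)$ is a line on which $\mathrm{Fr}^*$ acts by $q^d$. So $u_K$ is a scalar, and $\chi(C(K_n))=u_Kq^{nd}$ for $n\gg0$. We compute this scalar for each factor.

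- For $m_P$, the twisted complex is a sum of lines indexed by $\mathbb F_{q^n}^d$. So the scalar is $1$.
- For $\mathcal F$, the twisted complex is the $d$-th tensor power of $H^1_c(\mathbb A^1,\mathcal L_\psi(x^{q^n+1}))$. This group has dimension $q^n$, so the scalar is again $1$.

By the remark in 5.4, $u_K=1$. $\square$

In particular, for $n\gg0$ and every $m\ge1$,
$$\Big|\sum_{x\in\mathbb F_{q^m}^{rd}}\psi\big(\mathrm{Tr}_{\mathbb F_{q^m}/\mathbb F_q}f_n(x)\big)\Big|\le q^{nd}\,q^{mrd/2}.$$
No nondegeneracy condition on the $P_i$ is required.
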